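\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\br}{\operatorname{Br}}
\newcommand{\pbr}{\operatorname{PBr}}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Defining relations for subgroups of the braid group
generated by proper powers of band generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine defining relations for every subgroup of the braid group which is
generated by proper powers of band generators. Besides the relations of the
triples of strands of finite Coxeter type, one only needs commutators of two
conjugates of generators, each involving at most four strands.

The groups are finitely presented unless the matrix of exponents has a submatrix
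of type $\tilde A_1\times\tilde A_1$, and for even exponents this condition is
sharp. In particular the standard pure braid generators indexed by the edges of a
graph generate a finitely presented group if and only if the graph has no induced
$4$-cycle.
\end{abstract}

\section{Introduction}

The \emph{band generators} of the braid group $\br_n$, cf.\ \cite{bkl}, are the
half twists
$$
a_{ij}=a_{ji}=(\s_{j-1}\cdots\s_{i+1})\,\s_i\,(\s_{j-1}\cdots\s_{i+1})^{-1},
\qquad 1\leq i<j\leq n .
$$
A symmetric matrix $M=(m_{ij})$ of non-negative integers determines a subgroup of
$\br_n$ and a Coxeter group,
$$
E_M=\langle\, b_{ij}=a_{ij}^{m_{ij}},\ m_{ij}\neq0\,\rangle,\qquad
C_M=\langle\, s_1,\dots,s_n\mid s_i^2,\ (s_is_j)^{m_{ij}}\rangle ,
$$
so the entry $0$ stands for the Coxeter label $\infty$. Throughout, $M$ is
\emph{non-redundant}, that is $m_{ij}\neq1$ for $i\neq j$. For
$J\subset\{1,\dots,n\}$ the generators with indices in $J$ generate a copy of
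$E_{M_J}$, where $M_J$ is the principal submatrix.

These groups go back to Kluitmann \cite{klui}, who studied them as stabilisers for
the Hurwitz action on $C_M^{\,n}$. In type ADE they are the fundamental groups of
the complements of the bifurcation sets of simple singularities \cite{doe,loo}.
L\"onne \cite{loe} asked for a presentation of $E_M$ in the generators $b_{ij}$. If
only Artin generators occur, the answer is the Tits conjecture, proved by Crisp and
Paris \cite{cp}: the obvious commutators suffice. L\"onne showed that they also
suffice if no exponent equals $2$; see \cite{ko} for high powers of arbitrary
twists. He further presented the groups with all exponents in $\{1,2\}$, listed
relations for exponents $m_{ij}\geq2$, and announced that these are complete in
type ADE. Since then Nordskova and Van den Bergh \cite{nv} have solved the
membership problem for exponents in $\{0,1\}$, and the same Hurwitz action has been
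used for dual Artin groups \cite{re,ob}. For general $M$ it seems to have been
unknown what kind of relations are needed, and whether finitely many suffice.

Our first result gives defining relations for all non-redundant $M$.

\begin{thm}\label{main}
The group $E_M$ is presented by the generators $b_{ij}$, $m_{ij}\neq0$, and the
following relations:
\begin{enumerate}
\item[i)] for each triple $J$ such that $C_{M_J}$ is finite, the relations among
the three generators with indices in $J$;
\item[ii)] those relations $[\,b_{ij},\,g\,b_{kl}\,g^{-1}]=1$, with $g$ a word in
the generators, which hold in $\br_n$ and involve at most four indices altogether.
\end{enumerate}
In particular $E_M$ is the colimit of its subgroups $E_{M_J}$ with $|J|\leq4$.
\end{thm}

The triples in i) have exponents $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.
Their groups have finite index in $\br_3$, so the Reidemeister--Schreier process
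gives finitely many relations for each. The family ii) is infinite, and our second
result shows that this is sometimes unavoidable. Call a set $\{i,j,k,l\}$ of four
indices, in any order, \emph{exceptional} if $m_{ij}=m_{kl}=0$ and
$m_{ik}=m_{il}=m_{jk}=m_{jl}=2$. This is the Coxeter type
$\tilde A_1\times\tilde A_1$.

\begin{thm}\label{finite}
\begin{enumerate}
\item If there is no exceptional set, then $E_M$ is finitely presented. This
applies in particular if $m_{ij}\geq 2$ for all $i\neq j$.
\item If $J$ is exceptional and $m_{ij}$ is even for all $i\in J$, $j\notin J$,
then $E_M$ is not finitely presented.
\end{enumerate}
\end{thm}

This settles finite presentability for all $E_M$ contained in the pure braid group
$\pbr_n$. For instance the generators $a_{ij}^2$, with $ij$ running through the
edges of a graph, generate a finitely presented group if and only if the graph has
no induced $4$-cycle.

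We compute the fundamental group of the complex of reflection factorisations of a
Coxeter element, which is introduced in section 2. In section 3 we measure its
cells by the length of a shortest path in the Davis complex which meets prescribed
walls in a prescribed order. In section 4 we add the cells in order of length. New
relations can only arise where such a path is forced to bend, and with five or more
strands they are consequences of earlier ones. As an intermediate step this
identifies $E_M$ with the Hurwitz stabiliser, as Kluitmann expected. Section 5
treats four strands and proves theorem \ref{finite}.

\section{The Hurwitz complex}

Put $W=C_M$ and $c=s_1\cdots s_n$. We write $\ell$ for the Coxeter length and
$|\cdot|$ for the reflection length. A \emph{reduced factorisation} of $w$ is a
factorisation into $|w|$ reflections. We write $y\leq z$ if $|y|+|y^{-1}z|=|z|$ and
put $P=\{w\mid w\leq c\}$. The braid group acts from the right on the reduced
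factorisations of $c$, where $\s_i$ replaces the entries $(r,r')$ in positions
$i,i+1$ by $(r',r'rr')$. Let $H_M$ be the stabiliser of $(s_1,\dots,s_n)$.

Let $N(x)$ be the set of reflections $r$ with $\ell(xr)<\ell(x)$. We use the
following known facts.
\begin{itemize}
\item A reflection subgroup $W'$ has canonical Coxeter generators. Each coset of
$W'$ has a shortest element $x_0$, and for $u\in W'$ the set $N(x_0u)\cap W'$ is
the inversion set of $u$ for these generators \cite{dy}.
\item The reduced factorisations of an element of a parabolic subgroup lie in that
subgroup \cite[Thm.~1.4]{bdsw}.
\item For $w\in P$ the reduced factorisations form one Hurwitz orbit, so they all
generate the same subgroup $W_w$. It has $|w|$ canonical generators, and $w$ is
their product in a suitable order. This is Wegener's theorem \cite{we}, which
builds on \cite{hk}.
\end{itemize}
We call $w$ \emph{full} if it lies in no proper standard parabolic subgroup $W_J$.
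By the second fact every element above a full element is full.

Let $V$ be the geometric representation, with simple roots $\alpha_i$ and invariant
form $B$, normalised by $B(\alpha_i,\alpha_i)=2$. The \emph{Euler form} $\eps$ is
the bilinear form with $\eps(v,v')+\eps(v',v)=B(v,v')$ and
$\eps(\alpha_j,\alpha_i)=0$ for $i<j$. The roots $\beta_1,\dots,\beta_n$ of any
reduced factorisation of $c$ form a basis of $V$ and satisfy
\begin{equation}\label{euler}
\eps(\beta_j,\beta_i)=0\qquad\text{for } i<j ,
\end{equation}
since both properties survive Hurwitz moves. Hence \emph{two reflections which
occur in both orders in reduced factorisations of elements of $P$ commute}.

For finite $W$ the next two lemmas are close to results of Biane and
Josuat-Verg\`es \cite{bj}.

\begin{lemma}\label{inv}
\begin{enumerate}
\item If $w\leq w'$ in $P$, then $N(w')\cap W_w\subset N(w)$ and
$N(w'^{-1})\cap W_w\subset N(w^{-1})$.
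\item Let $c=uv$ with $u\in P$. Then $N(u)\cap W_v\subset N(v^{-1})$ and
$N(v^{-1})\cap W_u\subset N(u)$. If $u$ is full, then
$N(u)\cap W_v=N(v^{-1})\cap W_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w\in P$ as the product of the canonical generators of $W_w$. Moving the
$i$-th letter to the right end, resp.\ left end, by Hurwitz moves turns it into a
reflection with positive root $\pi_i$, resp.\ $\iota_i$. These are the roots of
$N(w)\cap W_w$, resp.\ $N(w^{-1})\cap W_w$, and $w\pi_i=-\iota_i$. By
\eqref{euler} both $\eps(\pi_i,\cdot)$ and $\eps(\cdot,\iota_i)$ give the $i$-th
coordinate with respect to the simple roots of $W_w$. Thus
$\eps(\beta,w\beta')=-\eps(\beta',\beta)$ on the span of these roots, and
$\eps(\beta,w\beta)=\eps(w^{-1}\beta,\beta)=-1$ for every root $\beta$ of $W_w$.
For $\beta>0$ we conclude
$$
w\beta<0\iff\eps(\beta,\cdot)\geq0,\qquad
w^{-1}\beta<0\iff\eps(\cdot,\beta)\geq0,
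$$
where the inequalities refer to all positive roots of $W_w$. These conditions pass
to subgroups, which proves 1.

Let $\beta$ be a positive root of $W_v$ and $\gamma=v^{-1}\beta$, so that
$c\gamma=u\beta$. If $u\beta<0<\gamma$, then 1 gives $\beta=v\gamma<0$, which is
absurd. This proves the first inclusion, and the second is the same statement for
$c^{-1}$. If $\gamma<0<u\beta$, then $-\gamma$ is one of the roots $\pi_i$ of $c$.
By \eqref{euler} the $i$-th coordinate vanishes on the roots of $W_u$, so $u$ is
not full.
\end{proof}

\begin{lemma}\label{interval}
Let $y\leq z$ in $P$, let $w=y^{-1}z$, and let $x_0$ be shortest in $yW_w$. Then
$$
y=x_0w_1^{-1},\qquad z=x_0w_2,
$$
where $w=w_1w_2$ splits a reduced word for $w$ in the canonical generators of
$W_w$. If $y=e$ then $w_1=e$. If $y$ is full and $z=c$, then $w_2=e$.
\end{lemma}

\begin{proof}
Define $w_1,w_2$ by the displayed equations. Lemma \ref{inv} gives
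$N(y)\cap W_w\subset N(w^{-1})$, so $w_1$ is a prefix of $w$ in $W_w$. The case
$y=e$ is clear, and the last claim is the equality in lemma \ref{inv}.
\end{proof}

\paragraph*{Definition}
A \emph{$k$-cube} from $y$ to $z$ is a tuple $(y;r_1,\dots,r_k)$ with reflections
$r_i$, its \emph{marks}, such that $z=yr_1\cdots r_k\in P$ and $|z|=|y|+k$. The
operations of \emph{folding} at the $i$-th mark,
$$
(x;r_1,\dots,r_k)\ \mapsto\
(xr_i;\ r_ir_1r_i,\dots,r_ir_{i-1}r_i,\ r_i,\dots,r_k),
$$
are commuting involutions. They produce the $2^k$ \emph{views} of the cube, whose
first entries are its \emph{vertices}. A \emph{face} is obtained by forgetting some
marks in some view. A $2$-cube is called a \emph{square}.
\medskip

The maximal chains of vertices of a $k$-cube correspond to the images of
$(r_1,\dots,r_k)$ under the positive permutation braids. We regard them as the
vertices of a permutohedron of dimension $k-1$. A sequence of cubes of dimensions
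$k_i\geq1$, each beginning where the previous one ends, gives a product of
permutohedra of dimension $\sum(k_i-1)$, as in \cite{zi}. Its facets arise by
replacing one cube by two consecutive faces.

Let $X(y,z)$ be the complex formed by the sequences from $y$ to $z$ of dimension at
most $2$. Its vertices are the reduced factorisations of $y^{-1}z$, its edges are
the Hurwitz moves, and its $2$-cells are the hexagons and quadrilaterals of the
Artin relations. So $X=X(e,c)$ covers the presentation complex of $\br_n$, and
$$
\pi_1X=H_M .
$$
A sequence of dimension $3$ gives a \emph{sphere} in $X(y,z)$. The relation of any
$2$-cell of a sphere follows from those of the others. If $|y^{-1}z|=2$, then
$X(y,z)$ is a cycle or a line, according as $W_{y^{-1}z}$ is finite or not.

\section{Shortest paths through walls}

Let $\Sigma$ be the Davis complex of $W$ with Moussong's CAT(0) metric and base
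vertex $o$, cf.\ \cite{da}. The wall of a reflection $r$ is convex and bounds two
convex half-spaces. It separates $x^{-1}o$ from $o$ if and only if $r\in N(x)$. The
stabiliser of a point $q$ is a finite parabolic subgroup. Near $q$ the space
$\Sigma$ is the product of a Euclidean space $U_q$, on which the stabiliser acts as
an essential reflection group, and a cone on which it acts trivially.

A \emph{marked path} for a view $(x;r_1,\dots,r_k)$ is a path from $x^{-1}o$ to $o$
with times $\tau_1\leq\dots\leq\tau_k$ at which it lies on the walls of
$r_1,\dots,r_k$. To fold it at the $i$-th mark we apply $r_i$ to the part before
$\tau_i$. This preserves length, so the minimal length $L_1(C)$ of a marked path
depends only on the cube $C$.

Following \cite{bfk} we glue $k+1$ copies of $\Sigma$ in a row along these walls.
The result is CAT(0) by \cite[II.11]{bh}, and shortest marked paths correspond to
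its geodesics. Therefore \emph{the shortest marked path is unique, and a locally
shortest marked path is shortest}. The same holds in $U_q$.

At a time which carries just one mark, the shortest path is locally geodesic in
$\Sigma$ either before or after folding there. Indeed the half-spaces containing
the incoming and the outgoing germ glue to a copy of $\Sigma$. Now let $k\leq3$.
Then at most one time carries several marks, so in a suitable view the path
consists of at most two geodesics, each with an end on no wall. Each of them meets
every wall at most once.

The path may still run through intersections of walls by accident. We remove such
accidents by a second, local minimisation. Suppose the path meets a wall at $q$.
Its germ projects, after rescaling, to the path in $U_q$ from a unit vector $a$
through $0$ to a unit vector $b$, where $a$ and $b$ lie on no wall. This is a
shortest path for the marks placed at $q$. By the product structure, the path in
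$\Sigma$ remains shortest for a face of $C$ if and only if all these projections
do.

Use the element of $W$ which takes the outgoing chamber to the fundamental one to
identify $U_q$ with the reflection representation of a finite $W_J$. Then $a=wa_0$
with $w\in W_J$ and $a_0,b$ in the fundamental chamber. Folding changes at most
$w$. For each triple $(J,a_0,b)$ we fix points $a_0',b'$ of the open fundamental
chamber with two properties:
\begin{itemize}
\item They are so close to $a_0,b$ that all strict inequalities persist between the
minimal lengths for the finitely many choices of $w$ and of at most three marks.
\item For all $w$ the segment from $wa_0'$ to $b'$ meets no intersection of two
walls. For each intersection $Z$ of two or more walls, the shortest path from
$wa_0'$ to $b'$ through $Z$ meets $Z$ in a point which lies only on the walls
containing $Z$, and elsewhere it meets no intersection of two walls.
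\end{itemize}
The second property holds for almost all pairs, because moving either endpoint
parallel to $Z$ moves the point on $Z$ by a positive multiple of the same vector.

\paragraph*{Definition}
The \emph{track} of a cube $C$ of dimension at most $3$ is its shortest marked
path, with each passage through a point $q$ on a wall replaced by the shortest
marked path from $wa_0'$ to $b'$. If $L_2(C)$ is the sum of the lengths of these
local paths, the \emph{level} of $C$ is $L(C)=(L_1(C),L_2(C))$, ordered
lexicographically.
\medskip

Only finitely many cubes lie below a given level. Our main tool is the following
\emph{comparison principle}. Suppose a cube $D$ of dimension at most $3$ is
obtained by placing marks on the track of $C$, folding at some of them and
forgetting some of them. Then $L(D)\leq L(C)$, and equality holds only if the
folded track is the track of $D$. This follows from minimality and uniqueness,
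first in $\Sigma$ and then in each $U_q$.

\begin{prop}\label{track}
Let $C$ be a cube of dimension at most $3$.
\begin{enumerate}
\item In a suitable view the track of $C$ crosses walls one at a time, except at
one point at most, the \emph{bend}. The bend carries two or three marks, and every
wall through it has its root in the span of their roots. On either side of the
bend the track meets each wall at most once.
\item Forgetting in this view all marks outside the bend gives a face $K$ of
dimension $0$, $2$ or $3$ with the same track and level, the \emph{core} of $C$.
\item Let $Q$ be a cube of any dimension obtained from a core $K$ by marking
further crossings of its track. Then a face of $Q$ of dimension at most $3$ either
contains $K$ and has core $K$, or has level less than $L(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fold so that the local paths are straight at all single marks. If these marks are
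forgotten, the local paths stay locally shortest, hence shortest. So each is a
segment or a shortest path through some $Z$, and the second property of $a_0',b'$
applies. By the first property the unperturbed minimal lengths do not drop either,
so the path in $\Sigma$ remains shortest. This proves 1 and 2.

In 3 every face has level at most $L(K)$, and the faces containing $K$ have level
at least $L(K)$, both by comparison. For any other face the folded track either
bounces off a wall at an unmarked point, or has lost a mark of the bend. By 1 it is
not the track of that face.
\end{proof}

Let $K$ be a core from $y$ to $z$. A crossing of its track, outside the bend, is
called \emph{lower} if in the view at $y$ its reflection lies in $W_y$, and
\emph{upper} if in the view at $z$ its reflection lies in $W_{z^{-1}c}$. Every
additional mark of a cube with core $K$ is of one of these kinds. No crossing is of
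both kinds, since in the view at $z$ the reflection of a lower crossing lies in
$W_z$.

\begin{prop}\label{marks}
Let $K$ be a core from $y$ to $z$.
\begin{enumerate}
\item Each element of $N(y)\cap W_y$ belongs to exactly one lower crossing, and
each element of $N(z)\cap W_{z^{-1}c}$ to exactly one upper crossing. Marking one
of these crossings gives a cube.
\item Suppose $K$ is a vertex, or a square with $z$ full. Then there are no other
lower or upper crossings, and marking any set of them gives a cube.
\item If $z\in W_J$, the track meets only walls of $W_J$.
\end{enumerate}
\end{prop}

\begin{proof}
By linear independence of roots no wall of $W_y$ or $W_{z^{-1}c}$ passes through
the bend. The walls in 1 are crossed an odd number of times and at most twice. By
lemma \ref{interval}, folding there deletes a letter from a word for $y$ in the
canonical generators of $W_y$, resp.\ from such a word for $z^{-1}c$. This proves
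1. If no other walls of these two groups are crossed, the track runs through their
chambers along minimal galleries. Then folding at any set of lower, resp.\ upper,
crossings deletes a set of letters, so marking them gives a cube.

For 2 it remains to exclude other crossings, which is clear if $K$ is a vertex. Let
$K$ be a square and $F=W_{y^{-1}z}$, a finite dihedral group. Consider either $x=y$
and a reflection $r\in W_y\setminus N(y)$, or $x=z$ and a reflection
$r\in W_{z^{-1}c}\setminus N(z)$. We claim
\begin{equation}\label{side}
r\notin N(g)\cup N(xg)\qquad\text{for all reflections } g\in F .
\end{equation}
In the first case $y\leq yg$ and $y\leq cg$. By lemma \ref{inv}, $r$ lies neither
in $N(yg)$ nor in $N(cg)$, and then not in $N(g)$, because $c=(cg)g$. In the second
case $r\notin N(c^{-1}z)$, as $z$ is full. For $u\in\{g,zg\}$ we have
$z^{-1}c\leq u^{-1}c$, so the lemma gives $r\notin N(c^{-1}u)$ and then
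$r\notin N(u)$.

Let $H$ be the closed half-space of $r$ containing $o$. By \eqref{side} both ends
of the path lie in the interior of the convex set $\Omega=\bigcap_g gH$. This set
is invariant under the rotation $y^{-1}z$. The rotation has the same fixed set as
$F$, because point stabilisers are parabolic. So the nearest point projection to
$\Omega$ preserves the fixed set of $F$. By uniqueness the point $q$ at which the
shortest path meets this set lies in $\Omega$, hence $q=gq\in H$. If $q$ is not on
the wall of $r$, the path misses that wall. Otherwise the path meets it only at
$q$, and the two ends of the local path lie in the interior of the corresponding
cone in $U_q$. The same argument puts the bend on the side of $H$. The bend is not
on the wall, so the wall is not crossed.

For 3, the projection to the convex subcomplex of $\Sigma$ belonging to $W_J$ is
$W_J$-equivariant. By uniqueness the shortest path lies in this subcomplex, where
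all stabilisers are contained in $W_J$.
\end{proof}

\section{The relations}

\paragraph*{Definition}
A family $\CC$ of cubes of dimension at most $3$ is \emph{saturated} if it is
closed under faces and contains, with each core $K$, all the faces occurring in
prop.~\ref{track}.3. The cells made from cubes of $\CC$ form a subcomplex
$X_\CC(y,z)$ of $X(y,z)$.
\medskip

Enumerate the cores by increasing level, with ties in any order. The cubes whose
cores lie in an initial segment form a saturated family, which we call a
\emph{sublevel family}. Unions and intersections of saturated families are
saturated. The first lemma refines the peak reduction of \cite{bdsw}.

\begin{lemma}\label{conn}
If $\CC$ is saturated and contains the vertices $y\leq z$, then $X_\CC(y,z)$ is
non-empty and connected.
\end{lemma}

\begin{proof}
Suppose an interior element $x$ of a maximal chain has greater Coxeter length than
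both neighbours. Marking the two corresponding crossings on the track of $x$ gives
a square in $\CC$, which replaces $x$ by a shorter element. So every chain is
joined to one along which $\ell$ first decreases and then increases.

In the notation of lemma \ref{interval}, $w_1$ and $w_2$ have no letter in common.
Hence such a chain deletes the letters of $w_1^{-1}$ one by one and then inserts
those of $w_2$. These chains are the concatenations of maximal chains in two cubes,
obtained by marking $N(y)\cap W_w$ on the track of $y$ and $N(z)\cap W_w$ on that
of $z$. They all lie in $X_\CC(y,z)$ and are joined by faces of these cubes.
\end{proof}

Let $\CC\subset\CC'$ be saturated families which differ by the cubes with one core
$K$, from $y$ to $z$. Let $a\leq y$ and $b\geq z$ be vertices in $\CC$. We call the
cells of $X_\CC(a,b)$ \emph{old} and the other cells of $X_{\CC'}(a,b)$ \emph{new},
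and put
$$
Y=X_\CC(a,y)\times X_\CC(z,b),\qquad
\iota:\ \pi_1X_\CC(a,b)\to\pi_1X_{\CC'}(a,b).
$$
We call $K$ \emph{extendable} if $N(y)\cap W_{a^{-1}y}$ or $N(z)\cap W_{z^{-1}b}$
is non-empty. By prop.~\ref{marks} and lemma \ref{interval} there is then a
crossing $j$ whose marking gives a cube $K+j$ between $a$ and $b$.

\begin{lemma}\label{step}
\begin{enumerate}
\item If $K$ is a vertex, $\iota$ is bijective.
\item If $K$ is a square, the target of $\iota$ is generated by the image and by a
loop consisting of an old path and any one chosen new edge. If $K$ is extendable,
$\iota$ is onto.
\item If $K$ is a $3$-cube, $\iota$ is onto. If $K$ is extendable, $\iota$ is
bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
1. In a new cell the vertex $K$ is either the junction of two cubes or an
intermediate vertex of one cube. By prop.~\ref{marks}.2 the two cubes at a junction
merge into a unique cube with core $K$. This pairs each cell of the first kind with
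a cell or sphere of the second kind, of dimension one higher, and every cell of the
second kind arises once. All other facets of the partner are old or of the second
kind. So the vertices and edges of the first kind cancel against their partners,
and the $2$-cells of the first kind are redundant.

2. The new edges are indexed by the vertices of $Y$. An edge of $Y$ gives a
quadrilateral with two new and two old edges, and $Y$ is connected. The hexagon of
$K+j$ has exactly one new edge.

3. The new cells are hexagons indexed by the vertices of $Y$. An edge of $Y$ gives
a sphere in which only two hexagons are new, so all new relations are equivalent.
The sphere of $K+j$ has exactly one new $2$-cell.
\end{proof}

The next lemma is where five strands make the difference. Consider an interval
$[a,b]$ of length at least $3$ with a distinguished end $v$, in one of two cases:
either $a=e$ and $v=b$, or $b=c$ and $v=a$ is full. Marking
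$N(v)\cap W_{a^{-1}b}$ on the track of $v$ gives a cube $Q_0$ from $a$ to $b$. Let
$Q$ be any cube from $a$ to $b$ with the same edges at $v$. By the remark after
\eqref{euler} it arises from $Q_0$ by interchanging adjacent commuting marks. In
particular it has the same vertices and edges.

\begin{lemma}\label{gen}
Let $\CC$ be saturated and contain all cubes whose level is at most that of some
$3$-face of $Q$ at $v$. Let $X_\CC^Q\subset X_\CC(a,b)$ consist of the cells whose
cube at the end $v$ is a face of $Q$. Then $X_\CC^Q$ is connected, and
$\pi_1X_\CC^Q\to\pi_1X_\CC(a,b)$ is onto.
\end{lemma}

\begin{proof}
Connectivity follows from lemma \ref{conn}.

First let $Q=Q_0$. We filter $\CC$ by its intersections with the sublevel families,
beginning with the one in which $v$ appears. At that stage the two complexes
coincide. By lemma \ref{step} it suffices to show that for each later square core
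$K$ which is not extendable, one of the new edges lies in $X^{Q_0}$. Let $K$ run
from $y$ to $z$. If $v=b$, then $N(y)\cap W_y=\emptyset$ forces $y=e$, so
$z\neq b$. Since $N(z)\cap W_{z^{-1}b}=\emptyset$, the proof of lemma \ref{conn}
gives an old chain from $z$ to $b$ along which $\ell$ increases. Its last edge
belongs to $Q_0$, as required. If $v=a$, then $z$ is full, which forces $z=c$ and
so $y\neq a$. Now there is an old chain from $a$ to $y$ along which $\ell$
decreases, and its first edge belongs to $Q_0$.

For general $Q$ it remains to homotope into $X^Q_\CC$ the edges whose cube at $v$
is a square of $Q_0$. By lemma \ref{conn} the rest of the chain may be chosen
freely. Extend the square to a $3$-face $D_0$ of $Q_0$, and let $D$ be the $3$-face
of $Q$ with the same vertices. We claim that $D$ can be turned into $D_0$ by
interchanging adjacent commuting marks, without exceeding the level $L(D)$.

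We argue by induction on the level. The other vertices of $D$ have lower level than
$v$, so if the core of $D$ is a vertex, then it is $v$ and $D=D_0$. If $D$ is its
own core, every reordering of its marks can be placed at its bend, and the claim
follows by comparison. Suppose the core is a square $K$, and let $x$ be its vertex
of greatest Coxeter length. Both edges of $K$ at $x$ shorten $x$, so they can be
marked on the track of $x$. The resulting square has core $x$, hence it has the two
marks in the order opposite to that of $K$. So they commute. Interchanging them at
the bend of $D$ lowers the level, since equality would make the new square a core.
This proves the claim.

If two $3$-cubes at $v$ differ by one interchange, their hexagons differ in two
edges. Only one of these has its square at $v$, and the other lies in $X^Q_\CC$ in
any case. So if all edges of the first hexagon can be homotoped into $X^Q_\CC$, the
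same is true for the second. Going from $D$ to $D_0$ completes the proof.
\end{proof}

The track of $c$ spells a reduced word for $c$, which may differ from
$s_1\cdots s_n$ by commutations. We first dispose of this difference. Let
$m_{p,p+1}=2$, $\beta=\s_p^2$, and let $M'$ arise from $M$ by interchanging $p$ and
$p+1$. Conjugation by $\s_p$ maps $H_M$ onto $H_{M'}$. It maps $E_M$ onto $E_{M'}$
by the invertible substitution
$$
b_{pk}\mapsto b'_{p+1,k},\qquad b_{p+1,k}\mapsto\beta\, b'_{pk}\,\beta^{-1}
\qquad(k\neq p,p+1),
$$
which fixes the other generators. Modulo the relations $[\beta,b_{kl}]=1$ for
$k,l\neq p,p+1$, which are of type ii), this substitution and its inverse take
relations of type i) and ii) to conjugates of relations of the same type. So
\emph{we may assume that the track of $c$ spells $s_1\cdots s_n$}.

Let $\CC_0$ consist of the cubes of dimension at most $3$ which end in an element
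that is not full, or which are faces of $(e;s_1,\dots,s_n)$. It is saturated by
prop.~\ref{marks}.3. We add the remaining cores by increasing level, obtaining
saturated families $\CC_0\subset\CC_1\subset\cdots$ and connected complexes
$X_i=X_{\CC_i}(e,c)$ with union $X$. The core $K$ added in step $i$ ends in a full
element, and $\CC_{i-1}$ contains all cubes of level less than $L(K)$.

\begin{prop}\label{filtration}
Let $n\geq3$ and let $K$, from $y$ to $z$, be the core added in step $i$. Then
$\iota:\pi_1X_{i-1}\to\pi_1X_i$ is onto. It is injective except possibly in two
cases:
\begin{enumerate}
\item $n=3$ and $W$ is finite;
\item $n=4$, $K$ is a square from $e$ to $x$ or from $x$ to $c$, and both $X(e,x)$
and $X(x,c)$ are cycles. Then the kernel is trivial or normally generated by one
commutator $[\xi,\xi']$, where $\xi,\xi'$ are mapped to the two circles of the
torus $X(e,x)\times X(x,c)$.
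\end{enumerate}
\end{prop}

\begin{proof}
Since $z$ is full, $K$ is extendable unless $y=e$ and $z=c$. A $3$-cube from $e$ to
$c$ can be a core only if $W$ fixes a point and so is finite. By lemma \ref{step}
it remains to discuss injectivity for a square $K$.

There are two maps $f_0,f_1$ from the $2$-skeleton of $Y$ to $X_{i-1}$ such that
the new edge over a vertex $p$ joins $f_0(p)$ to $f_1(p)$. Suppose we choose
homotopy classes $\eta(p)$ of old paths from $f_0(p)$ to $f_1(p)$ for the vertices
of a subcomplex of $Y$. Call the choice \emph{parallel} if
$f_0(\gamma)\eta(p')=\eta(p)f_1(\gamma)$ for all edges $\gamma$ from $p$ to $p'$ in
the subcomplex. A parallel choice on a connected subcomplex whose fundamental group
maps onto $\pi_1Y$ extends to $Y$. If there is a parallel choice on $Y$ which
satisfies the relations of all new hexagons, then replacing the new edges by $\eta$
defines a left inverse of $\iota$.

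By prop.~\ref{marks}.2 there are exactly $|y|$ lower and $n-|z|$ upper crossings.
For each such crossing $j$, let $Y_j\subset Y$ be the connected subcomplex on which
the step before $y$, resp.\ after $z$, is the edge given by $j$. The hexagons of
$K+j$ prescribe a choice $\eta_j$ on $Y_j$, and there are no other new hexagons.
The spheres yield three facts.
\begin{itemize}
\item[a)] Each $\eta_j$ is parallel, by the spheres formed from $K+j$ and one more
square.
\item[b)] If $j$ is lower and $k$ is upper, $\eta_j$ and $\eta_k$ agree on
$Y_j\cap Y_k$. Indeed the only new $2$-cells in a sphere of $K+j+k$ are the
hexagons of $K+j$ and $K+k$.
\item[c)] If $j\neq k$ are both lower or both upper, $Y_j$ and $Y_k$ are disjoint.
They are joined by the edges of the square which $j,k$ span at $y$, resp.\ $z$, and
$\eta_j,\eta_k$ are parallel along these edges. Indeed the only new $2$-cells in a
sphere of $K+j+k$ are the two hexagons and the quadrilateral over such an edge.
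\end{itemize}

If $y\neq e$ and $z\neq c$, the union of the $Y_j$ is connected and contains a copy
of each factor of $Y$. So a) and b) give the required choice on $Y$.

Let $z=c$; the case $y=e$ is the same with upper crossings. Marking all $n-2$ lower
crossings gives a cube with a face $Q$ from $e$ to $y$. By a) and c) we have a
parallel choice on the subcomplex of $Y=X_{\CC_{i-1}}(e,y)$ whose cells end in a
face of $Q$. For $n\geq5$ it extends to $Y$ by lemma \ref{gen}, which applies
because the $3$-faces of $Q$ have level less than $L(K)$. For $n=3$, $Y$ is a
point.

For $n=4$, $Y$ is a connected subgraph of a line or cycle, and the choice is given
on one edge. If $Y$ is a tree it extends. Otherwise $Y$ is the whole cycle, and the
only new relation says that $\eta$ is parallel around $Y$. The graph $X(y,c)$ is a
cycle too, since the group of $K$ fixes a point. By lemma \ref{conn} all its edges
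other than $K$ are old. Let $\xi$ be this cycle with $K$ replaced by $\eta_j$, and
let $\xi'$ be the cycle $Y$. Then the new relation is $[\xi,\xi']=1$.
\end{proof}

\begin{lemma}\label{slide}
The loops $\xi,\xi'$ are freely homotopic in $X_{i-1}$ to cycles of the form
$X(e,s_ks_l)$, $k<l$, followed by a fixed chain.
\end{lemma}

\begin{proof}
We show by induction on $n\geq2$ and $i$ that every cycle $X(y,z)$ made of cubes in
$\CC_i$, completed by chains at both ends, is freely homotopic in $X_i$ to one of
this form. By lemma \ref{conn} the choice of the chains does not matter. For $n=2$
there is nothing to prove. For $i=0$ the element $z$ is not full, the loop lies in
the Hurwitz complex of a proper submatrix, and we use induction on $n$.

Suppose the cycle is completed in step $i$, with core $K$. By lemma \ref{step}.1,
$K$ is not a vertex strictly between $y$ and $z$. Nor is it $y$ or $z$, since all
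squares of the cycle would then have core $K$, while by lemma \ref{interval} at
most one does. So $K$ is a square of the cycle, and the others are old.

Choose a crossing $j$ which extends $K$. For any other square $K'$ of the cycle,
place its marks at the bend of $K$ and mark $j$. The resulting cube $K'+j$ either
has level less than $L(K)$ or has core $K'$, so it is old. The hexagons of $K+j$
and of all the $K'+j$ form an annulus; it expresses that moving one entry past a
pair of entries commutes with the Hurwitz move on the pair. Its other boundary is
an old cycle, to which the induction hypothesis applies.

This covers $\xi'$. If $K$ is replaced by $\eta_j$, only the old hexagons of the
annulus are needed, which covers $\xi$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We prove the theorem together with $H_M=E_M$ by induction on $n$. Both are clear
for $n\leq2$. Let $n\geq3$, and let $c_J$ be the subproduct of $s_1\cdots s_n$ with
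indices in $J$.

A cell of $X_0$ is an arbitrary cell of some $X(e,c_J)$, $J$ proper, followed by
the face of $(e;s_1,\dots,s_n)$ from $c_J$ to $c$. Here $X(e,c_J)$ is the Hurwitz
complex of $M_J$, with fundamental group $E_{M_J}$. We use the $2$-skeleton of the
permutohedron of $(e;s_1,\dots,s_n)$, which is simply connected, as base point. The
cells with $|J|=n-1$ contribute the groups $E_{M_J}$. Those with $|J|=n-2$ identify
the two images of $E_{M_J}$. Those with $|J|=n-3$ add nothing, because $X(e,c_J)$
is connected. So $\pi_1X_0$ is the colimit of the $E_{M_J}$ over the proper subsets
$J$.

If $J$ omits just $p$, the base path to $X(e,c_J)$ is $\s_p\cdots\s_{n-1}$.
Conjugation by this braid takes the band generators of $\br_{n-1}$ to those with
indices in $J$. Hence the generators of $\pi_1X_0$ are mapped to the $b_{kl}$, and
they are represented by the cycles $X(e,s_ks_l)$.

By prop.~\ref{filtration} the map $\pi_1X_0\to H_M$ is onto, so $H_M=E_M$. For
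$n\geq5$ it is bijective, and the presentation follows from the induction
hypothesis. For $n=4$, lemma \ref{slide} shows that it is obtained by successively
killing commutators of two conjugates of generators, which are relations of type
ii). For $n=3$ either $W$ is finite and all relations are of type i), or the map is
bijective and $E_M$ is free on its generators. In the finite case $E_M=H_M$ has
finite index in $\br_3$, as stated in the introduction.
\end{proof}

\section{The case of four strands}

In this section $n=4$ and $W$ is infinite, until the final proof. The generator
$\Delta^2$ of the centre of $\br_4$ acts on factorisations by conjugation with $c$.
An infinite irreducible Coxeter group has trivial centre and Coxeter elements of
infinite order \cite{ho}. So $E_M$ embeds into $\br_4/\langle\Delta^2\rangle$,
which contains $\pbr_4/\langle\Delta^2\rangle\cong F_3\rtimes F_2$ with finite
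index. Being torsion free, $E_M$ has cohomological dimension at most $2$.

Call $x\in P$ \emph{toric} if $|x|=2$ and both $x$ and $x^{-1}c$ have finite order.
These are the elements occurring in prop.~\ref{filtration}.2.

\begin{lemma}\label{toric}
If $W$ is not of type $\tilde A_1\times\tilde A_1$, there are only finitely many
toric elements up to conjugation by powers of $c$.
\end{lemma}

\begin{proof}
Let $u$ be toric and $v=u^{-1}c$. Let $\beta_1,\dots,\beta_4$ be the roots of
reduced factorisations of $u$ and $v$. We first show that only finitely many Gram
matrices $(B(\beta_i,\beta_j))$ occur. Their entries are integers of a fixed
totally real number field, so it suffices to bound them in each real embedding. The
following argument applies to every embedding.

Since $u,v$ have finite order, $B(\beta_1,\beta_2)$ and $B(\beta_3,\beta_4)$ lie in
$(-2,2)$, so they take finitely many values. Fix these, and identify the Euclidean
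planes spanned by $\beta_1,\beta_2$ and by $\beta_3,\beta_4$ with $\mathbb C$. Then
$u$ and $v$ act on their planes by roots of unity $\zeta,\zeta'\neq1$. Write the
orthogonal projection of the second plane to the first as $t\mapsto pt+q\bar t$,
and put $A=|p|^2$, $A'=|q|^2$. The Gram determinant is invariant under Hurwitz
moves, and the trace of $uv=c$ is fixed. These two facts determine the values of
$$
1-2(A+A')+(A-A')^2\quad\text{and}\quad
A\operatorname{Re}\big((\zeta-1)(\zeta'-1)\big)
+A'\operatorname{Re}\big((\zeta-1)(\bar\zeta'-1)\big).
$$
The coefficients of the linear form add up to
$2\operatorname{Re}(\zeta-1)\operatorname{Re}(\zeta'-1)\neq0$. So $(A,A')$ lies on
a parabola and on a line not parallel to its axis. This bounds $p,q$ and hence the
Gram matrix.

Two toric elements with the same Gram matrix are conjugate under an isometry of $V$
which commutes with $c$ and preserves the root system. Simple systems of an
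irreducible root system are conjugate up to sign \cite{hrt}, so $W$ has finite
index in the group of isometries preserving the roots. By assumption $W$ has
exactly one infinite irreducible factor. In that factor the centraliser of a
Coxeter element is the cyclic group it generates \cite{hw}. So $\langle c\rangle$
has finite index in the group of isometries in question, and the claim follows.
\end{proof}

The next argument adapts ideas of Jaikin-Zapirain and Linton \cite{jl}.

\begin{lemma}\label{fp}
A finitely generated subgroup $G$ of $\br_4$ which meets the centre trivially is
finitely presented if $H_2(G;\ZZ)$ is finitely generated.
\end{lemma}

\begin{proof}
Let $\Bbbk=\mathbb F_2$. We begin with a general statement.
\begin{itemize}
\item[$(*)$] If $\Gamma$ is poly-$\ZZ$ or residually torsion free nilpotent, then a
projective $\Bbbk\Gamma$-module $R$ with finite dimensional coinvariants is
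finitely generated.
\end{itemize}
By \cite{ja} the ring $\Bbbk\Gamma$ embeds in a universal division ring of
fractions $\mathcal D$. In particular the rank of a matrix over $\mathcal D$ is at
least the rank of its augmentation. Write $R$ as the image of an idempotent $\pi$
on a free module $F$, and choose $f:R\to(\Bbbk\Gamma)^r$ bijective on coinvariants.
Then $(f\pi,1-\pi):F\to(\Bbbk\Gamma)^r\oplus F$ is injective on coinvariants.
Considering finitely many basis vectors at a time, we see that it is injective over
$\mathcal D$. So $\mathcal D\otimes R$ has dimension at most $r$. Hence $R$ lies in
the span $F_0$ of finitely many basis vectors, and $R=\pi F_0$. This proves $(*)$.

Choose $d$ generators of $G$, and let $R$ be the kernel of the corresponding map
from $(\Bbbk G)^d$ onto the augmentation ideal. As above $G$ has cohomological
dimension at most $2$, so $R$ is projective. Its coinvariants have dimension at
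most $d+\dim H_2(G;\Bbbk)<\infty$.

The map $\br_4\to S_4\to S_3$ factors through $\br_3$, by $\s_3\mapsto\s_1$, and
then through $\br_3/\br_3''\cong\ZZ^2\rtimes\ZZ$. We apply $(*)$ to the image
$\Gamma$ of $G$ in this group and to $\Bbbk\Gamma\otimes_GR$. It follows that $R$
has finite dimensional coinvariants under $G_1=\ker(G\to S_3)$. Put
$G_2=G\cap\pbr_4$. Since $G_1/G_2$ is a $2$-group, its augmentation ideal is
nilpotent, so the coinvariants under $G_2$ have finite dimension too. The group
$\pbr_4$ is residually torsion free nilpotent \cite{fr}. By $(*)$ again $R$ is
finitely generated, so $G$ and $G_2$ are of type $\mathrm{FP}_2(\Bbbk)$.

By \cite[Thm.~1.3]{jl}, a subgroup of type $\mathrm{FP}_2(\Bbbk)$ of a group acting
on a tree with coherent vertex stabilisers is finitely presented. This applies to
$G_2\subset F_3\rtimes F_2$, acting on the Cayley tree of $F_2$. So $G_2$ and $G$
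are finitely presented.
\end{proof}

\begin{proof}[Proof of theorem \ref{finite}]
1. By theorem \ref{main} we may assume $n\leq4$. If $W$ is finite, $E_M$ has finite
index in $\br_n$. If $W$ is infinite and $n\leq3$, then $E_M$ is free. So let $n=4$
and $W$ be infinite.

The group $\pi_1X_0$ is finitely presented, so its second homology is finitely
generated. When a commutator $[\xi,\xi']$ is killed, the five term exact sequence
shows that the new $H_2$ is generated by the image of the old one and by the class
of the commuting pair. By prop.~\ref{filtration}, $H_2(E_M;\ZZ)$ is therefore
generated by finitely many classes together with the classes of the tori
$X(e,x)\times X(x,c)$, $x$ toric.

If $\beta$ takes $(s_1,\dots,s_4)$ to a factorisation passing through $x$, this
torus is given by a pair $(\beta\s_1^m\beta^{-1},\beta\s_3^{m'}\beta^{-1})$.
Replacing $\beta$ by $\beta\Delta^2$ leaves the pair unchanged and replaces $x$ by
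$c^{-1}xc$. So by lemma \ref{toric} the tori give finitely many classes, and lemma
\ref{fp} applies.

2. The group $E_M$ preserves the set of strands $J$, and forgetting the other
strands is a retraction onto $E_{M_J}$. Retracts of finitely presented groups are
finitely presented, so we may assume $n=4$ and $m_{ij}=m_{kl}=0$.

Then $W$ is a product of two infinite dihedral groups, and its four generators are
pairwise non-conjugate. Projecting to the two factors shows that $E_M=H_M$ consists
of the pure braids whose linking numbers $\lambda_{ij}$ and $\lambda_{kl}$ vanish.
It maps isomorphically onto the kernel of the surjection
$$
\lambda_{ij}-\lambda_{kl}:\ \pbr_4/\langle\Delta^2\rangle\ \to\ \ZZ .
$$
If $E_M$ were finitely presented, its rational homology would be finite
dimensional, as its cohomological dimension is at most $2$. By the Wang sequence
$F_3\rtimes F_2$ would then have Euler characteristic $0$. But its Euler
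characteristic is $2$.
\end{proof}

\section{Further prospects}

Three questions are left open here.

Our proof of theorem \ref{finite} shows that finitely many relations of type ii)
suffice, but it does not say which. We expect that for each set of four indices of
infinite type, one commutator for each class in lemma \ref{toric} is enough.

Finite presentability remains undecided if there are exceptional sets and each of
them is joined to some further index by an odd exponent. The retraction used above
is then not available.

Finally we have excluded the exponent $1$. L\"onne's presentations for exponents in
$\{1,2\}$ also involve only four strands at a time, so one may ask whether $E_M$ is
the colimit of its subgroups on four strands for every matrix $M$.

\end{document}
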